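\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\www}{\widetilde}
\newcommand{\oooo}{\overline}
\newcommand{\uuuu}{\underline}
\newcommand{\paa}{\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{notations}[lemma]{Notations}
\newtheorem{recipe}[lemma]{Recipe}

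\begin{document}

\title[Undecidability for Stokes matrices]
{Stokes matrices of Landau--Ginzburg models cannot be
recognized by an algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1993 Cecotti and Vafa set out to classify massive $N=2$
supersymmetric theories by their Stokes matrices. These are
integral upper triangular $n\times n$ matrices $S$ with diagonal
entries $1$ such that $S^{-1}S^t$ is quasiunipotent. The basic
question is which matrices of this kind occur.

We prove that for Landau--Ginzburg models this question has no
algorithmic answer. For a suitable fixed $n$, it is undecidable
whether $S$ is a Stokes matrix of some $M$-tame function. It is
also undecidable whether the reflections defined by $S$ are the
local monodromies of some polarized variation of Hodge structure.
There is even a single $M$-tame polynomial in five variables whose
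Stokes matrices do not form a recursive set.

All of this remains true if the integral Seifert form is fixed.
The corresponding question for function germs alone is left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, the problem and the results}\label{s1}

\noindent
Cecotti and Vafa \cite{CV93} attach to a massive $N=2$
supersymmetric theory with $n$ vacua a matrix whose entries count
solitons. It lies in
\begin{align}\label{1.1}
T(n,\Z):=\{S=(s_{ij})\in M(n\times n,\Z)\mid\ & s_{ii}=1,\
s_{ij}=0\text{ for }i>j,\\
& S^{-1}S^t\text{ has eigenvalues in }S^1\}.\nonumber
\end{align}
It is well defined up to the action of $\Br_n\ltimes\{\pm1\}^n$,
where $\Br_n$ is the braid group. We call matrices in one orbit
{\it equivalent}. The plan of Cecotti and Vafa was to classify the
theories by these equivalence classes.

In mathematics such classes come from isolated hypersurface
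singularities and from $M$-tame functions on affine manifolds
(Landau--Ginzburg models). Their members are called the {\it Stokes
matrices} of the function, and $n$ is its Milnor number $\mu$.
Balnojan and Hertling \cite{BH17} studied a proposal in \cite{CV93}
for reading the spectral numbers off a Stokes matrix. They
interpret it as the hope that the triangular matrix retains the
Hodge theory of the function \cite[Remarks 2.11]{BH17}. Behind this
hope and behind the classification plan lies the following problem.

\begin{problem}\label{t1.1}
Characterize the matrices in $T(n,\Z)$ which are Stokes matrices.
Failing that, characterize those which come from Hodge theory in
the sense of the next definition.
\end{problem}

\begin{definition}\label{t1.2}
For $S\in T(n,\Z)$ equip $\C^n$ with the symmetric form $S+S^t$.
The reflections in the $n$ standard basis vectors act on
$V(S):=\C^n/\Rad(S+S^t)$. Choose pairwise different points
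$u_1,\dots,u_n\in\C$ and a distinguished system of paths to them.
Then the $n$ reflections define a local system with fiber $V(S)$ on
$\C-\{u_1,\dots,u_n\}$.

The matrix $S$ is {\it of Hodge type} if, for some such choice,
this local system underlies a polarized complex variation of Hodge
structure on the complement of a finite set.
\end{definition}

\begin{remarks}\label{t1.3}
(i) The equivalence classes in $T(n,\Z)$ are known for $n\leq3$
\cite{CV93}\cite{HL24}. For the simple and the simple elliptic
singularities, Deligne and Kluitmann characterized the distinguished
bases by algebraic conditions which can be checked; see \cite{HR18}.

(ii) These cases suggest an answer to problem \ref{t1.1} which
consists of the Diophantine condition in \eqref{1.1} and some
further conditions, for example on the Seifert form, on the
position of $S$ in the real variety $T(n,\R)$ of \cite{BH17}, or on
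the reductions of $S$ modulo integers.
\end{remarks}

We show that no effective answer exists.

\begin{theorem}\label{t1.4}
Let $G$ be a finitely presented group. There are a number $n$, an
$M$-tame polynomial $f:\C^5\to\C$ with $\mu(f)=n$, and a computable
map $w\mapsto S_w$ from the words in the generators of $G$ to
$T(n,\Z)$, with the following properties.

(a) If $w=1$ in $G$, then $S_w$ is a Stokes matrix of $f$, and it
is of Hodge type.

(b) If $w\neq1$ in $G$, then $S_w$ is not of Hodge type. It is not
a Stokes matrix of any $M$-tame function or of any isolated
hypersurface singularity, in any dimension.

(c) Each $S_w$ is congruent over $\Z$ to the Stokes matrices of
$f$. All $S_w$ lie in one Seifert form stratum of $T(n,\R)$ in the
sense of \cite[Definition 1.5]{BH17}.
\end{theorem}

The polynomial has the shape
\begin{equation}\label{1.2}
f=t+y\cdot\bigl(x_1^{a_1}+x_2^{a_2}+x_3^{a_3}+\ell(x)-t^k\bigr)
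\end{equation}
with an affine linear function $\ell$.

\begin{corollary}\label{t1.5}
There are a number $n$ and an $M$-tame polynomial $f$ in five
variables such that none of the following properties of a matrix
$S\in T(n,\Z)$ can be decided by an algorithm.
\begin{list}{}{}
\item[($\alpha$)] $S$ is a Stokes matrix of some $M$-tame function.
\item[($\beta$)] $S$ is a Stokes matrix of some $M$-tame function or
of some isolated hypersurface singularity.
\item[($\gamma$)] $S$ is of Hodge type.
\item[($\delta$)] $S$ is equivalent to a fixed Stokes matrix of $f$.
\end{list}
In each case the matrices without the property are not even
recursively enumerable. So no effectively given sequence of
decidable necessary conditions is sufficient.
\end{corollary}

{\bf Proof:} By Novikov and Boone there is a finitely presented
group $G$ with unsolvable word problem \cite[IV.7]{LS77}. The words
with $w=1$ are recursively enumerable, so those with $w\neq1$ are
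not. By theorem \ref{t1.4}, each of the four properties holds for
$S_w$ if and only if $w=1$. \hfill$\Box$

\begin{remarks}\label{t1.6}
(i) The closest earlier result is due to Liberman and Teicher
\cite{LT05}. They showed that Hurwitz equivalence is undecidable for
arbitrary tuples in $F_2\times F_2$ and in braid groups. Here the
tuples consist of reflections. One of the two possible outcomes has
to come from a polynomial, and the other one has to be excluded for
all functions.

(ii) Several ideas are borrowed. The word problem enters through a
fiber product, as in Mihailova's work \cite{Mi58}. The ping-pong
argument is of the kind used by Tits \cite{Ti72}. The stabilization
of tuples follows Conway and Parker \cite[Appendix]{FV91}; compare
also \cite{Au05}. Bounding monodromy by the Schwarz lemma is
Deligne's idea \cite{De87}. Engel and Tayou \cite{ET23} showed how
to control period maps on long collars.
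\end{remarks}

{\bf Section \ref{s2}} fixes notations and collects what we need
about Stokes matrices.

{\bf Section \ref{s3}} shows that the polynomial \eqref{1.2} is
$M$-tame. One of its Stokes matrices is obtained by repeating a
distinguished basis of a Brieskorn singularity $k$ times.

{\bf Section \ref{s4}} shows that for suitable $k$ this tuple is
equivalent to {\it every} tuple of the same length which consists
of pairs of equal roots and generates the monodromy group $\Gamma$
with enough pairs to spare.

{\bf Section \ref{s5}} turns a word $w$ into a list of roots. If
$w=1$, their reflections generate $\Gamma$. Otherwise they generate
a free product whose mixed elements have very large eigenvalues.

{\bf Section \ref{s6}} proves that such a free product is not the
monodromy group of a variation of Hodge structure, wherever the
points $u_j$ are placed.

{\bf Section \ref{s7}} combines these results to a proof of theorem
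\ref{t1.4}. {\bf Section \ref{s8}} says what remains open.

\section{Tuples of roots and Stokes matrices}\label{s2}

\begin{notations}\label{t2.1}
A {\it lattice} is a free $\Z$-module $L$ of finite rank with a
symmetric bilinear form $B:L\times L\to\Z$. A {\it root} is a vector
$\delta$ with $B(\delta,\delta)=2$. Its reflection is
$s_\delta(v):=v-B(v,\delta)\delta$. For a tuple
$\uuuu\delta=(\delta_1,\dots,\delta_n)$ of roots, $S(\uuuu\delta)$
is the upper triangular matrix with $s_{ii}=1$ and
$s_{ij}=B(\delta_i,\delta_j)$ for $i<j$. The roots may be linearly
dependent.

The group $\Br_n\ltimes\{\pm1\}^n$ acts on tuples of roots by sign
changes and by the {\it Hurwitz moves}
$(\delta_i,\delta_{i+1})\mapsto(s_{\delta_i}(\delta_{i+1}),\delta_i)$.
This induces the usual action on the matrices $S(\uuuu\delta)$. It
preserves the product $s_{\delta_1}\cdots s_{\delta_n}$ and the
group $\Gamma(\uuuu\delta):=\langle s_{\delta_1},\dots,
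s_{\delta_n}\rangle$.
\end{notations}

\begin{lemma}\label{t2.2}
If $s_{\delta_1}\cdots s_{\delta_n}=\id$, then
$S(\uuuu\delta)\in T(n,\Z)$.
\end{lemma}

{\bf Proof:} Put $S=S(\uuuu\delta)$ and equip $\Z^n$ with the form
$S+S^t$. The product $c$ of the reflections in the standard basis
is $-S^{-1}S^t$ \cite[Theorem 4.1]{BH17}. The map $\Z^n\to L$ given
by $\uuuu\delta$ respects the forms. Its kernel contains the image
of $c-\id$, and it lies in the radical, on which $c$ is the
identity. Thus $(c-\id)^2=0$. \hfill$\Box$

\bigskip
A regular function $f:X\to\C$ on an affine manifold of dimension
$m+1$ is {\it $M$-tame} \cite{NZ90}\cite{NS99} if, for some closed
embedding $X\subset\C^N$, the fibers over any bounded set are
transversal to all sufficiently large spheres. The restriction to a
large ball, over a large disc, is a {\it good representative} of
$f$. The function $f$ is a locally trivial fibration outside its
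critical values, and the fibers over the disc retract to those of
the good representative.

The Stokes matrices are the matrices of the normalized Seifert form
in the distinguished bases of a morsification of the good
representative \cite[section 6]{BH17}. For even $m$ they have the
following description. Choose the sign of the intersection form of
a regular fiber so that the vanishing cycles are roots. Then the
Picard--Lefschetz transformations are their reflections, and the
Stokes matrices are the matrices $S(\uuuu\delta)$ of the
distinguished tuples $\uuuu\delta$ of vanishing cycles. Adding the
square of a new variable does not change the Stokes matrices
\cite[ch.~2]{AGV88}.

\begin{lemma}\label{t2.3}
(a) Let $f$ be $M$-tame with nondegenerate critical points and
pairwise different critical values. Then its Stokes matrices are of
Hodge type.

(b) Let $f$ be any other $M$-tame function, or an isolated
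hypersurface singularity with $\mu\geq2$. Then some Stokes matrix
of $f$ has an entry $s_{ij}\in\{0,\pm1\}$ with $i<j$.
\end{lemma}

{\bf Proof:} (a) Suppose first that $m$ is even. Over a Zariski open
set $U\subset\C$, the groups $H_m(f^{-1}(\tau),\Q)$ form a local
system with a weight filtration whose graded pieces underlie
polarizable variations of Hodge structure \cite{De71}. The graded
pieces are semisimple, and each irreducible complex summand
underlies a polarized complex variation of Hodge structure
\cite[1.11--1.13]{De87}.

Take the good representative over a disc which contains $\C-U$.
The vanishing cycles span a local subsystem of
$H_m(f^{-1}(\tau),\C)$. Its quotient by the radical of the
intersection form is $V(S)$. This is a direct sum of irreducible
local systems, one for each component of the Coxeter--Dynkin
diagram. Each of them is a summand of a graded piece, and (a)
follows.

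For odd $m$ apply the same argument to the fibers of $f+z^2$. The
fibers of the good representative are then replaced by the double
covers of the good representative which are branched along them.

(b) A degenerate isolated critical point deforms to an $A_2$
singularity. This gives two members of a distinguished basis with
$s_{ij}=\pm1$. Two critical points in the same fiber give two
members with $s_{ij}=0$. \hfill$\Box$

\section{An $M$-tame polynomial in five variables}\label{s3}

\noindent
Let $a_1,a_2,a_3\geq3$ be pairwise coprime, and put
$g_0:=x_1^{a_1}+x_2^{a_2}+x_3^{a_3}$. From now on $L$ is the Milnor
lattice of $g_0$, $B$ is the negative of its intersection form,
$r:=\prod(a_i-1)$ is its rank, and $\Gamma\subset O(L)$ is the
monodromy group of the singularity. We use the following known
facts.

\begin{theorem}\label{t3.1}
Let $N$ be given, and let $a_1,a_2,a_3$ be sufficiently large.

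(a) $L$ is even and unimodular and contains an orthogonal sum of $N$
hyperbolic planes. The product of the reflections in a distinguished
basis has finite order.

(b) $\Gamma$ has finite index in $O(L)$ and acts irreducibly on
$L_\C$. It contains the reflections in all roots, and these form a
single conjugacy class of $\Gamma$.

(c) $H_2(\Gamma,\Q)=0$.
\end{theorem}

{\bf Proof:} (a) By \cite{Br66}, the link of $g_0$ is a homology
sphere and the monodromy has finite order. The positive and the
negative index of $B$ count the triples $(j_1,j_2,j_3)$ with
$0<j_i<a_i$ for which $\sum j_i/a_i$ lies inside, respectively
outside, the interval $(1,2)$. Both indices tend to infinity. Now
use the classification of indefinite even unimodular lattices.

(b) For a surface singularity in $\C^3$ which is not simple, simple
elliptic or hyperbolic, Ebeling \cite{Eb84}\cite[ch.~5]{Eb87} proved
the following. $\Gamma$ consists of the isometries of real spinor
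norm $1$ which act trivially on $L^*/L$, and the vanishing cycles
are the roots $\delta$ with $B(\delta,L)=\Z$. Here the last
condition is automatic. The vanishing cycles form one orbit up to
sign, and the Coxeter--Dynkin diagram is connected
\cite[ch.~3]{AGV88}.

(c) If the Witt index of $L_\Q$ is large, Borel's theorem
\cite[Theorem 7.5 and section 11]{Bo74} identifies the second real
cohomology of an arithmetic subgroup of $SO(L_\R)^0$ with that of
the compact dual. The compact dual is an oriented real Grassmannian.
Its second real cohomology vanishes when both indices of $B$ are at
least $3$. \hfill$\Box$

\bigskip
Let $\ell$ be a small generic affine linear function and put
$g:=g_0+\ell$. Then $g$ has $r$ nondegenerate critical points with
pairwise different nonzero critical values. Its gradient map is
proper. It is a locally trivial fibration outside the critical
values, and its regular fibers have the Milnor lattice $L$ as middle
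homology \cite{Bro88}.

Choose paths from $0$ to the $r$ critical values and one further
path from $0$ to $\infty$, all disjoint outside $0$. They give a
distinguished basis $\uuuu\delta=(\delta_1,\dots,\delta_r)$ of
$L=H_2(g^{-1}(0),\Z)$. We write $\uuuu\delta^k$ for the tuple of
length $kr$ which consists of $k$ copies of $\uuuu\delta$.

\begin{theorem}\label{t3.2}
Let $k\geq4$ and $f(x,t,y):=t+y\,(g(x)-t^k)$.

(a) $f$ is $M$-tame on $\C^5$. It has $kr$ critical points. They
are nondegenerate and have pairwise different critical values.

(b) $S(\uuuu\delta^k)$ is a Stokes matrix of $f$.
\end{theorem}

{\bf Proof:} (a) The critical points are given by $dg=0$, $t^k=g(x)$
and $kyt^{k-1}=1$. The critical value is $t$. The Hessian splits
into the block $y\cdot\text{Hess}(g)$ and a block for $(t,y)$ with
determinant $-(kt^{k-1})^2$. Both are invertible.

Suppose that $f$ is not $M$-tame for the standard coordinates. Then
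there is a sequence of points $(x,t,y)\to\infty$ along which $f$ is
bounded and $\text{grad}f=\kappa\cdot(\oooo x,\oooo t,\oooo y)$ with
$\kappa\in\C$. If $y=0$, these equations give $\kappa\neq0$, $x=0$
and $t^k=g(0)$. So we may assume $y\neq0$. With $\nu:=\kappa/y$ the
equations become
\begin{equation}\label{3.1}
\paa_ig=\nu\oooo{x}_i,\qquad kt^{k-1}+\nu\oooo t=1/y,\qquad
g-t^k=\nu|y|^2 .
\end{equation}
In particular $f=t+\nu y|y|^2$. Put $q(x):=\sum|x_i|^2/a_i$.
Euler's formula for $g_0$ gives $g=\nu q(x)+\ell_1(x)$ with a fixed
affine linear function $\ell_1$. Therefore
\begin{equation}\label{3.2}
\nu\cdot(q(x)-|y|^2)=t^k-\ell_1(x).
\end{equation}
We pass to subsequences without further notice.

{\it First case: $t$ is bounded.} Then $|\nu||y|^3$ is bounded. If
$x\to\infty$, then $|\nu|=|\text{grad}\,g|/|x|\to\infty$ and
$y\to0$, which contradicts \eqref{3.2}. So $x$ is bounded,
$y\to\infty$ and $\nu|y|^2\to0$. Now \eqref{3.1} gives
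$\text{grad}\,g\to0$, $t\to0$ and $g\to0$. But $0$ is not a critical
value of $g$.

{\it Second case: $t\to\infty$.} Then $|\nu||y|^3/|t|\to1$. If $|y|$
is bounded below, then $\nu=O(|t|)$, and the second equation in
\eqref{3.1} fails because $k\geq4$. So $y\to0$ and $\nu\to\infty$.
The second equation gives $kt^k/\nu+|t|^2=t/(\nu y)\to0$. With
\eqref{3.2} we obtain
$$q(x)+\ell_1(x)/\nu+|t|^2/k\to0.$$
This is impossible, as the real part of $q(x)+\ell_1(x)/\nu$ is
bounded below.

\medskip
(b) Lift the paths chosen above by the map $\tau\mapsto\tau^k$, and
move the base point $0$ outwards along one lift of the path to
$\infty$. This gives a distinguished system of paths for $f$. Let
$\www\delta_1,\dots,\www\delta_{kr}$ be its vanishing cycles in
$H_4(f^{-1}(0),\Q)$, and let $(\www b_{ij})$ be their intersection
matrix, with $\www b_{ii}=2$.

The surfaces $X_\tau:=g^{-1}(\tau^k)$ degenerate at the same points.
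Their vanishing cycles along the same paths are the entries
$\delta_1,\dots,\delta_{kr}$ of $\uuuu\delta^k$. Put
$b_{ij}:=B(\delta_i,\delta_j)$.

The fiber $f^{-1}(\tau)$ meets the hypersurface $\{g=t^k\}$ in
$X_\tau\times\C$. Outside this hypersurface, $(x,t,f)$ is an
isomorphism onto $\Omega\times\C$, where
$\Omega:=\{(x,t)\mid g(x)\neq t^k\}$. Over the regular values we
thus have an exact sequence of local systems
$$H^4_c(f^{-1}(\tau),\Q)\to H^4_c(X_\tau\times\C,\Q)\to
H^5_c(\Omega,\Q),$$
whose last term is constant. By Poincar\'e duality the first arrow
is a monodromy equivariant map $\varphi:H_4(f^{-1}(0),\Q)\to L_\Q$.
It is surjective, because $L_\Q$ has no nonzero trivial quotient.

Comparing the Picard--Lefschetz transformations on both sides, we
find $\varphi(\www\delta_i)=c_i\delta_i$ with $c_i\neq0$. Apply
$\varphi$ to
$s_{\www\delta_i}(\www\delta_j)=\www\delta_j-\www b_{ij}\www\delta_i$.
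This gives $c_i\www b_{ij}=c_jb_{ij}$ for all $i,j$. Both matrices
are symmetric, so $c_i^2=c_j^2$ whenever $b_{ij}\neq0$. As the
diagram is connected, all $c_i$ agree up to sign. After sign changes
of the $\www\delta_i$ we have $\www b_{ij}=b_{ij}$. \hfill$\Box$

\section{Doubled tuples}\label{s4}

\noindent
A tuple of roots is {\it doubled} if it has the form
$(\varepsilon_1,\varepsilon_1,\varepsilon_2,\varepsilon_2,\dots,
\varepsilon_N,\varepsilon_N)$. By lemma \ref{t2.2} its matrix lies
in $T(2N,\Z)$.

\begin{theorem}\label{t4.1}
Let $q\in\Z_{\geq1}$. There are arbitrarily large numbers $k$ with
$kr$ even and with the following property. Every doubled tuple of
roots in $L$ of length $kr$ whose first $q$ pairs generate $\Gamma$
is equivalent to $\uuuu\delta^k$.
\end{theorem}

{\bf Proof:} Let $\MM$ be the monoid of finite tuples of reflections
in roots of $L$, modulo Hurwitz moves, with concatenation as
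product. Let $\pi:\MM\to\Gamma$ multiply the entries. We write
$A^\gamma$ for the tuple $A$ with all entries conjugated by
$\gamma$.

\medskip
{\bf Step 1.} {\it If $\pi(A)=\id$, then $A$ is central in $\MM$,
and $AA'=A^\gamma A'$ for every tuple $A'$ and every $\gamma$ in the
group generated by the entries of $A'$.}

A reflection $s$ can be moved through $A$ in two ways. They give
$sA=A^ss$ and $sA=A\cdot(\pi(A)^{-1}s\pi(A))=As$. So $A$ is central,
and $As=A^ss$. Move $A$ next to suitable entries of $A'$ and repeat.

\medskip
{\bf Step 2.} Put
$$P:=(s_{\delta_1},s_{\delta_1}),\qquad
Q_0:=(s_{\delta_1},s_{\delta_1},\dots,s_{\delta_r},s_{\delta_r}),
\qquad Q_N:=Q_0P^N.$$
These elements are central. If the entries of $A'$ generate
$\Gamma$, then step 1 and theorem \ref{t3.1} (b) show
$(s,s)A'=PA'$ for every reflection $s$ in a root.

Let $Q'$ be a doubled tuple with $q$ pairs which generates $\Gamma$.
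Then $Q'P^r=Q'Q_0=P^qQ_0$. Therefore $Q'$, followed by at least $r$
arbitrary pairs, equals $Q_N$ for the appropriate $N$. It remains to
see that $\uuuu\delta^k$ also gives some $Q_N$, for arbitrarily
large $k$.

\medskip
{\bf Step 3.} Write $A\approx A'$ if $AQ_N=A'Q_{N'}$ for some
$N,N'$. This is a congruence relation on $\MM$, and $(s,s)$ is
congruent to the empty tuple. So $\www\Gamma:=\MM/\!\approx$ is a
group. It is generated by mutually conjugate elements with square
$1$. Thus $H_1(\www\Gamma,\Z)$ is finite.

The kernel $K$ of $\pi:\www\Gamma\to\Gamma$ is central by step 1.
The exact sequence $H_2(\Gamma,\Z)\to K\to H_1(\www\Gamma,\Z)$ and
theorem \ref{t3.1} (c) show that $K$ is a torsion group. The product
$s_{\delta_1}\cdots s_{\delta_r}$ has finite order. Hence some power
$\Delta:=(s_{\delta_1},\dots,s_{\delta_r})^j$ with $j\geq1$ is
trivial in $\www\Gamma$. This means
\begin{equation}\label{4.1}
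\Delta\,Q_N=Q_{N+jr/2}\qquad\text{for all sufficiently large }N.
\end{equation}

\medskip
{\bf Step 4.} For each $i$, Hurwitz moves bring $s_{\delta_i}$ to
the front of $\Delta$, say $\Delta=s_{\delta_i}\Delta_i$. If
$\Delta^a=AA'$, then
$\Delta^{a+1}=A\Delta A'=(As_{\delta_i})(\Delta_iA')$, because
$\Delta$ is central. By induction every tuple with entries in
$\{s_{\delta_1},\dots,s_{\delta_r}\}$ is a factor of a power of
$\Delta$.

So $\Delta^a=Q_NA'$ for some $a$ and $A'$, with $N$ as in
\eqref{4.1}. Here $A'$ is trivial in $\www\Gamma$. By \eqref{4.1},
$\Delta^{a+b}=A'Q_{N+bjr/2}$. For all large $b$ the right hand side
equals some $Q_{N'}$. Take $k=j(a+b)$. \hfill$\Box$

\bigskip
The Seifert form of a doubled tuple does not see the group which the
tuple generates.

\begin{lemma}\label{t4.2}
Fix $N>r$. The matrices of all doubled tuples of length $2N$ whose
roots span $L$ over $\Z$ are congruent over $\Z$. They lie in one
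Seifert form stratum of $T(2N,\R)$.
\end{lemma}

{\bf Proof:} Let $e_i,e_i'$ be the basis vectors of $\Z^{2N}$ for the
$i$-th pair. In the basis $e_1,\dots,e_N,e_1'-e_1,\dots,e_N'-e_N$,
the bilinear form given by the matrix of the tuple has the matrix
$$\begin{pmatrix}A&E_N\\-E_N&0\end{pmatrix}\qquad\text{with }
A=S(\varepsilon_1,\dots,\varepsilon_N).$$
Adding combinations of the last $N$ vectors to the first $N$ vectors
changes $A$ by an arbitrary antisymmetric matrix. A block diagonal
base change replaces $A$ by $C^tAC$ with any $C\in GL(N,\Z)$. So the
congruence class depends only on the lattice $(\Z^N,A+A^t)$. This
lattice is the sum of $L$ and a lattice with the zero form.

The same argument works over $\R$ for tuples of real roots which
span $L_\R$. Such tuples form a connected set. Indeed, the quadric
of real roots is connected, and the $N$-tuples which lie in a
hyperplane have codimension at least $N-r+1\geq2$. So the matrices
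lie in a connected subset of $T(2N,\R)$ on which the real Seifert
form is constant. \hfill$\Box$

\section{A recipe which turns words into roots}\label{s5}

\noindent
Fix the group $G=\langle b_1,\dots,b_l\mid\rho_1,\dots,
\rho_{l'}\rangle$. We first encode its word problem in a subgroup
$H$ of a Coxeter group $W$. The group $W$ will act on $L$ by
reflections in vectors of square $-2$, which are not roots. The
main task is to produce $H$ from reflections in roots without
producing more of $W$.

\subsection{A subgroup generated by involutions}\label{s5.1}
Let $F$ be the free product of groups of order $2$ with generators
$\sigma_0,\dots,\sigma_{2l}$. Words in the $b_i^{\pm1}$ are read in
$F$ by $b_i\mapsto\sigma_{2i-1}\sigma_{2i}$. The group
$W:=F\times F$ is a Coxeter group. Its set of simple reflections is
called $I$.

Number the pairs $(\sigma,\rho)$ with
$\sigma\in\{\sigma_0,\dots,\sigma_{2l}\}$ and
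$\rho\in\{1,\rho_1,\dots,\rho_{l'}\}$ by $\nu=1,\dots,p$. For the
$\nu$-th pair put
$$J_\nu:=\{(\sigma,1),(1,\sigma)\}\subset I,\qquad
m_\nu:=(\sigma,\sigma),\qquad h_\nu:=(1,\rho).$$
Put also $J_0:=\emptyset$. Define
$$H:=\langle h_\nu m_\nu h_\nu^{-1}\mid\nu=1,\dots,p\rangle\subset W,
\qquad z_w:=(1,\sigma_0w\sigma_0w^{-1})\in W.$$

\begin{lemma}\label{t5.1}
(a) If $w=1$ in $G$, then $z_w\in H$.

(b) If $w\neq1$ in $G$, then $z_w^j\notin H$ for all $j\neq0$.

(c) $H\cap h_\nu\langle J_\nu\rangle h_\nu^{-1}
=\{1,h_\nu m_\nu h_\nu^{-1}\}$ for $\nu\geq1$.
\end{lemma}

{\bf Proof:} (a) $H$ contains the diagonal. So
$F_0:=\{v\mid(1,v)\in H\}$ is normal in $F$, and it contains all
elements $\sigma_i\rho_j\sigma_i\rho_j^{-1}$. The relators are
therefore central in $F/F_0$. So is $w$, a product of conjugates of
relators and their inverses.

(b) Every permutation of a set is a product of two permutations with
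square $1$, as one checks on each cycle. So there is a homomorphism
$\phi:F\to\Sym(G)*\Z/2$ which maps $b_i$ to the left multiplication
by $b_i$ and $\sigma_0$ to the generator of $\Z/2$. It maps the
relators to $1$. Thus $\phi(v)=\phi(v')$ for all $(v,v')\in H$. If
$w\neq1$, then $\phi(\sigma_0w\sigma_0w^{-1})$ is cyclically reduced
of length $4$, so it has infinite order.

(c) The two components of an element of $H$ have lengths of the same
parity. \hfill$\Box$

\subsection{The action on the lattice}\label{s5.2}
Every even symmetric $N\times N$ matrix is the Gram matrix of $N$
linearly independent vectors in a sum of $N$ hyperbolic planes. We
apply theorem \ref{t3.1} with $N=|I|+2p+2$. Then $L$ contains
linearly independent vectors $e_s$ $(s\in I)$ and $\xi_\nu,\eta_\nu$
$(\nu=0,\dots,p)$ with the following products.
\begin{align*}
B(e_s,e_s)&=-2,& B(e_s,e_t)&=2\quad\text{for $s\neq t$ in the same
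factor of $W$},\\
B(\xi_\nu,\xi_\nu)&=0,& B(\xi_\nu,\xi_{\nu'})&=1\quad\text{for }
\nu\neq\nu',\\
&& B(\xi_\nu,e_s)&=1\quad\text{for }s\notin J_\nu,\\
B(\eta_\nu,\eta_\nu)&=2,& B(\eta_\nu,e_s)&=-1\quad\text{for }
s\in J_\nu.
\end{align*}
All other products are $0$.

Let $s\in I$ act on $L$ by $v\mapsto v+B(v,e_s)e_s$. This is an
action of $W$ by isometries. On the span of the $e_s$ it is the
geometric representation of $W$, so it is faithful
\cite[5.3--5.7]{Hu90}. We fix a norm $\|\cdot\|$ on $L_\R$.

Call a triple $(\nu',\gamma,\nu)$ with $\gamma\in W$
{\it admissible} if $\nu\neq\nu'$ or
$\gamma\notin\langle J_\nu\rangle$.

\begin{lemma}\label{t5.2}
There is a constant $C_0$ such that all admissible triples satisfy
$$B(\gamma\xi_\nu,\xi_{\nu'})\geq1\qquad\text{and}\qquad
\|\gamma\|\leq C_0\cdot B(\gamma\xi_\nu,\xi_{\nu'}).$$
\end{lemma}

{\bf Proof:} Let $\gamma=s_1\cdots s_j$ be a reduced word. The
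vectors $\beta_i:=s_1\cdots s_{i-1}e_{s_i}$ are pairwise different
positive elements of the root system of $W$. In particular they are
nonnegative integral combinations of the $e_s$. For $v\in L$,
$$\gamma v=v+\sum_iB(v,e_{s_i})\beta_i
=v+\sum_{s,t\in I}c_{st}\,B(v,e_t)\,e_s$$
with $c_{st}\in\Z_{\geq0}$. The matrix $(c_{st})$ is determined by
$\gamma$. The matrix of $\gamma^{-1}$ is its transpose, because
$\gamma^{-1}$ is adjoint to $\gamma$. The norm $\|\gamma\|$ is at
most a constant times $1+\sum c_{st}$. And
$$B(\gamma\xi_\nu,\xi_{\nu'})=B(\xi_\nu,\xi_{\nu'})+K\qquad
\text{with }K:=\sum_{s\notin J_{\nu'},\ t\notin J_\nu}c_{st}.$$

If $\beta_i\neq e_s$, then $s\beta_i$ is again positive. This says
that the coefficient of $e_s$ in $\beta_i$ is at most twice the sum
of its other coefficients. Each $\beta_i$ belongs to one factor of
$W$, and each set $J=J_\nu$ contains at most one element from each
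factor. Therefore, for any subset $I'\subset I$,
$$\sum_{s\in I,\ t\in I'}c_{st}\leq
2+3\sum_{s\notin J,\ t\in I'}c_{st}.$$
The same holds for the transposed matrix. Applying both inequalities
gives $1+\sum c_{st}\leq9(K+1)$.

If $\nu\neq\nu'$, then $B(\gamma\xi_\nu,\xi_{\nu'})=K+1$, and we are
done. Otherwise $B(\gamma\xi_\nu,\xi_\nu)=K$, and it suffices to see
$K\geq1$. Let $s=s_i$ be the first letter which is not in $J_\nu$.
Then $e_s$ has coefficient $1$ in $\beta_i$, so $K\geq c_{ss}\geq1$.
\hfill$\Box$

\subsection{Roots far away}\label{s5.3}
Let $\lambda$ be a large integer. The vectors
$\alpha_\nu:=\lambda\xi_\nu+\eta_\nu$ for $\nu=0,\dots,p$ are roots.
We use them to define sets $\DD_0,\dots,\DD_p\subset\Gamma$.

For $\nu\geq1$ let $e,e'$ be the two vectors $e_s$ with $s\in J_\nu$.
Let $D_\nu$ be the group generated by the reflections in the four
roots
\begin{equation}\label{5.1}
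\alpha_\nu,\qquad\alpha_\nu-e,\qquad\alpha_\nu-e',\qquad
\alpha_\nu-e-e'.
\end{equation}
Put $\DD_\nu:=D_\nu-\{1,m_\nu\}$.

For $\nu=0$ we need a basis $\delta_1',\dots,\delta_r'$ of $L$ which
consists of roots, generates $\Gamma$ and satisfies
$B(\delta_j',\xi_0)\neq0$ for all $j$. Start with $\uuuu\delta$.
Some basis vector is not orthogonal to $\xi_0$. If there is also one
which is, then by irreducibility there are $i,j$ with
$B(\delta_i,\xi_0)\neq0$, $B(\delta_j,\xi_0)=0$ and
$B(\delta_i,\delta_j)\neq0$. Replace $\delta_j$ by
$s_{\delta_i}(\delta_j)$ and repeat. Now put
\begin{equation}\label{5.2}
\varepsilon_j:=s_{\alpha_0}(\delta_j'),\qquad
\DD_0:=\{s_{\varepsilon_1},\dots,s_{\varepsilon_r}\}.
\end{equation}
The roots $\varepsilon_j$ again form a basis of $L$, and $\DD_0$
generates $\Gamma$.

\begin{lemma}\label{t5.3}
(a) For $\nu\geq1$, the roots \eqref{5.1} span a space of signature
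$(1,2)$, and $m_\nu\in D_\nu$.

(b) Put $P_\nu(v):=B(v,\xi_\nu)\xi_\nu$. There is a constant $C_1$,
independent of $\lambda$, such that for every $\nu\geq0$ and every
$d\in\DD_\nu$ there is $\kappa\in\R$ with
$$|\kappa|\geq\lambda^2/3\qquad\text{and}\qquad
\|\kappa^{-1}d-P_\nu\|\leq C_1/\lambda.$$
\end{lemma}

{\bf Proof:} (a) Write $m=m_\nu$ and put
$$X:=\tfrac12(e+e'),\qquad Y:=\tfrac12(e-e'),\qquad
Z:=\alpha_\nu-X.$$
These vectors are pairwise orthogonal with squares $-1,-1,3$. The
roots \eqref{5.1} are $Z\pm X$ and $Z\pm Y$. The group $D_\nu$ and
the element $m$ preserve the lattice $U:=\Z X+\Z Y+\Z Z$ and fix its
orthogonal complement pointwise. The element $m$ fixes $Z$ and
negates $X$ and $Y$.

Put $a:=Z+X$, $b:=Z+Y$ and $c:=s_as_bm$. On $U$ the isometry $c$ has
determinant $1$ and trace
$$\tr m-B(ma,a)-B(mb,b)+B(a,b)B(ma,b)=-1-4-4+9=0.$$
So its characteristic polynomial on $U$ is $x^3-1$, and $c^3=\id$.
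Now $c^2=s_as_bs_{ma}s_{mb}$ lies in $D_\nu$. Hence $c=c^4$ and
$m=s_bs_ac$ lie in $D_\nu$.

\medskip
(b) Let $\nu\geq1$ and $d\in D_\nu$. Let $z\in\Z$ be the coefficient
of $Z$ in $dZ$. We claim that $z=1$ only for $d\in\{1,m\}$.

If $z=1$, then $dZ=Z$, and $d$ acts on $X,Y$ by a signed permutation.
The four generators of $D_\nu$ fix $Z$ modulo $3$, and they act on
$U/(3U+\Z Z)$ by diagonal matrices. So the signed permutation is
diagonal. Each generator has determinant $-1$ and exchanges the two
components of the positive cone in $U_\R$. As $d$ fixes $Z$, it has
determinant $1$. This proves the claim.

For $d\in\DD_\nu$ we therefore have $|z-1|\geq\max(1,|z|/2)$. As $d$
is an isometry of a form of signature $(1,2)$, all its matrix entries
in the basis $X,Y,Z$ are $O(|z|)$. Furthermore
$Z=\lambda\xi_\nu+O(1)$, and $X$ and $Y$ do not depend on $\lambda$.
Thus
$$d=\id+\tfrac13(z-1)\lambda^2P_\nu+O(|z|\lambda).$$
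Take $\kappa=(z-1)\lambda^2/3$.

For $\nu=0$ we have
$\varepsilon_j=-\lambda^2B(\delta_j',\xi_0)\,\xi_0+O(\lambda)$. Take
$\kappa=-\lambda^4B(\delta_j',\xi_0)^2$. \hfill$\Box$

\bigskip
Fix $\theta>0$ with $\theta\leq\|\xi_\nu\|/2$ for all $\nu$, and so
small that $|B(v,\xi_\nu)|\leq1/2$ for all $\nu$ whenever
$\|v\|\leq C_0\theta$. Define the cones
$$\CC_\nu:=\{c\cdot(\xi_\nu+v)\mid c\in\R-\{0\},\ \|v\|\leq\theta\}.$$

\begin{lemma}\label{t5.4}
Let $R>1$, and let $\lambda$ be sufficiently large. Then for every
admissible triple $(\nu',\gamma,\nu)$, every $d\in\DD_{\nu'}$ and
every $v\in\CC_\nu$,
$$d\gamma v\in\CC_{\nu'}\qquad\text{and}\qquad
\|d\gamma v\|\geq R\,\|v\|.$$
\end{lemma}

{\bf Proof:} We may assume $\|v-\xi_\nu\|\leq\theta$. Put
$b:=B(\gamma v,\xi_{\nu'})$. By lemma \ref{t5.2} and the choice of
$\theta$,
$$b\geq\tfrac12B(\gamma\xi_\nu,\xi_{\nu'})\geq\tfrac12
\qquad\text{and}\qquad\|\gamma v\|=O(b).$$
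Lemma \ref{t5.3} (b) gives
$d\gamma v=\kappa b\,(\xi_{\nu'}+O(1/\lambda))$ with
$|\kappa b|\geq\lambda^2/6$. The implied constants do not depend on
$\gamma,d,v$ or $\lambda$. \hfill$\Box$

\subsection{The recipe}\label{s5.4}
Fix $R>1$, and fix $\lambda$ as in lemma \ref{t5.4}. Neither depends
on a word $w$.

\begin{recipe}\label{t5.5}
Given a word $w$, form the following list of $q:=4p+2r$ roots.

(i) For $\nu=1,\dots,p$ take the images under $h_\nu$ of the four
roots \eqref{5.1}.

(ii) Find integers $0<N_1<\dots<N_r$ with $z_w^{N_j}\equiv\id$
modulo $2$ on $L$. Take the roots $z_w^{N_j}\varepsilon_j$ for
$j=1,\dots,r$. They form a basis of $L/2L$, so they span a
sublattice of finite index $\iota$.

(iii) Find integers $N_r<N_{r+1}<\dots<N_{2r}$ with
$z_w^{N_{r+j}}\equiv\id$ modulo $\iota$. Take the roots
$z_w^{N_{r+j}}\varepsilon_j$ for $j=1,\dots,r$.

Let $\Gamma_w\subset\Gamma$ be the group generated by the reflections
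in these $q$ roots.
\end{recipe}

The list is computable from $w$. The span of the roots contains
$\iota L$ and maps onto $L/\iota L$. So it is $L$.

\begin{theorem}\label{t5.6}
(a) If $w=1$ in $G$, then $\Gamma_w=\Gamma$.

(b) If $w\neq1$ in $G$, then $\Gamma_w$ is a free product of two
nontrivial subgroups, and every element which is not conjugate into
one of them has spectral radius at least $R$.

(c) If $w\neq1$ in $G$, then any two roots $\delta,\delta'$ whose
reflections lie in $\Gamma_w$ satisfy $|B(\delta,\delta')|\geq2$.
\end{theorem}

{\bf Proof:} By lemma \ref{t5.3} (a), $\Gamma_w$ contains $H$.

(a) Now $z_w\in H$. So $\Gamma_w$ contains $\DD_0$, which generates
$\Gamma$.

\medskip
(b) Consider the following star shaped graph of groups. The central
vertex group is $H$. There are $p+2r$ leaves. Each leaf $i$ has a
vertex group $A_i$, an edge group $E_i$, an index $\nu(i)$ and an
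element $h(i)\in W$. They are listed in the table, where
$1\leq\nu\leq p$, $1\leq j\leq2r$ and
$\varepsilon_{r+j}:=\varepsilon_j$.
$$\begin{array}{c|c|c|c}
A_i&E_i&\nu(i)&h(i)\\ \hline
h_\nu D_\nu h_\nu^{-1}&\{1,h_\nu m_\nu h_\nu^{-1}\}&\nu&h_\nu\\
\{1,z_w^{N_j}s_{\varepsilon_j}z_w^{-N_j}\}&\{1\}&0&z_w^{N_j}
\end{array}$$
In both cases $A_i-E_i\subset h(i)\DD_{\nu(i)}h(i)^{-1}$. The
fundamental group $\Lambda$ of this graph of groups maps onto
$\Gamma_w$, and the map is injective on each vertex group.

\medskip
{\bf Claim:} Let $i,i'$ be leaves and $\gamma\in H$, with $i\neq i'$
or $\gamma\notin E_i$. Then the triple
$(\nu(i'),\,h(i')^{-1}\gamma h(i),\,\nu(i))$ is admissible.

\medskip
This is clear if $\nu(i)\neq\nu(i')$. If $\nu(i)=\nu(i')\geq1$, then
$i=i'$, and it is lemma \ref{t5.1} (c). If $\nu(i)=\nu(i')=0$, the
triple fails to be admissible only for $\gamma=z_w^{N_{j'}-N_j}$. By
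lemma \ref{t5.1} (b) this forces $i=i'$ and $\gamma=1$.
\hfill$(\Box)$

\medskip
By the normal form theorem \cite[ch.~I]{Se80}, an element of
$\Lambda$ which is not conjugate into a vertex group is conjugate to
a product
$$a_o\gamma_o\cdots a_1\gamma_1\qquad\text{with }o\geq1,\
a_j\in A_{i_j}-E_{i_j},\ \gamma_j\in H,$$
where $\gamma_j\notin E_{i_j}$ whenever $i_j=i_{j-1}$. Here
$i_0:=i_o$. Conjugate its image in $O(L)$ by $h(i_o)$. The result is
the product of the $o$ factors
$$\bigl(h(i_j)^{-1}a_jh(i_j)\bigr)\cdot
\bigl(h(i_j)^{-1}\gamma_jh(i_{j-1})\bigr).$$
By the claim, lemma \ref{t5.4} applies to each factor. So the product
maps the cone $\CC_{\nu(i_o)}$ into itself and stretches each of its
vectors by at least $R$. Its spectral radius is therefore at least
$R>1$.

In particular $\Lambda\to\Gamma_w$ is an isomorphism. A leaf with
trivial edge group splits off as a free factor. This gives (b).

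\medskip
(c) Suppose $|B(\delta,\delta')|\leq1$. Then $\delta$ and $\delta'$
span a positive definite plane, and their reflections generate a
finite group. After a conjugation this group lies in a vertex group
\cite[I.4.3]{Se80}.

It cannot lie in a group of order $2$. It cannot lie in a conjugate
of $D_\nu$, because then both roots would lie in a space of signature
$(1,2)$. And it cannot lie in $H$. Indeed, every involution in $W$
is conjugate to a simple reflection or to a product of two commuting
ones, so its eigenspace for $-1$ is negative definite. \hfill$\Box$

\section{An obstruction to variations of Hodge structure}\label{s6}

\noindent
The constant in the next theorem does not depend on the points
$u_1,\dots,u_n$.

\begin{theorem}\label{t6.1}
For every even $n\geq6$ there is a constant $R=R(r,n)>1$ with the
following property. Let $\uuuu\varepsilon$ be a tuple of $n$ roots
which span $L$ and whose reflections have the product $\id$. Suppose:
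\begin{list}{}{}
\item[(i)] $\Gamma(\uuuu\varepsilon)$ acts irreducibly on $L_\C$.
\item[(ii)] $\Gamma(\uuuu\varepsilon)$ is a free product of two
nontrivial subgroups, and every element which is not conjugate into
one of them has spectral radius at least $R$.
\end{list}
Then $S(\uuuu\varepsilon)$ is not of Hodge type.
\end{theorem}

We use two facts about a period domain $D$ of polarized real Hodge
structures \cite[section 9]{GS69}\cite[sections 3 and 4]{Sc73}.
First, $D$ has an invariant metric such that horizontal holomorphic
maps from the hyperbolic disc to $D$ do not increase distances.
Second, a horizontal holomorphic map from a punctured disc to $D$
extends over the puncture.

\bigskip
{\bf Proof:} Suppose that $S=S(\uuuu\varepsilon)$ is of Hodge type.
We have $V(S)=L_\C$.

\medskip
{\bf Step 1: A period map on a compact surface.}
By irreducibility and Griffiths transversality, the indices of the
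nonzero Hodge bundles are consecutive. Shift them to start at $0$
and add the complex conjugate variation. We obtain a polarized real
variation of Hodge structure. Its period domain $D$ belongs to a
finite list which depends only on $r$.

Let $\Sigma$ be the double cover of ${\mathbb P}^1\C$ which is
branched at $u_1,\dots,u_n$. Its genus is $n/2-1\geq2$. Give it the
hyperbolic metric. The pullback of the local system has trivial local
monodromy everywhere, also above $\infty$. So we obtain an
equivariant holomorphic period map $\Phi:\www\Sigma\to D$ on the
universal cover, which does not increase distances. The image of
$\pi_1(\Sigma)$ in $\Gamma(\uuuu\varepsilon)$ has index at most $2$.

\medskip
{\bf Step 2: Thin annuli with trivial monodromy have small images.}
Fix a point $o\in D$. Choose a holomorphic chart $\psi$ with
$\psi(o)=0$ which is $K$-bi-Lipschitz on the closed ball of some
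radius $\varrho\leq1/2$ around $o$. Put $\epsilon':=\varrho/(4K^2)$.

For small $\epsilon>0$, the points of $\Sigma$ with injectivity
radius less than $\epsilon$ form at most $3n/2$ annuli with disjoint
closures, the {\it thin annuli}. In a conformal coordinate on such an
annulus, the concentric circles have length at most $2\sinh\epsilon$
\cite[ch.~4]{Bu92}. Fix $\epsilon$, depending only on $D$, so small
that this holds and $2\sinh\epsilon\leq\epsilon'$.

Let $A$ be a thin annulus with trivial monodromy. Then $\Phi$ gives a
holomorphic map $A\to D$. We claim that its image has diameter at
most $1$.

By homogeneity we may assume that some point of $A$ is mapped to $o$.
Consider a subannulus which contains the circle through this point
and is mapped into the ball of radius $\varrho$. The mean value of
$\psi\circ\Phi$ is the same on all its circles, by Cauchy's theorem.
It has norm at most $K\epsilon'$. Every value of $\psi\circ\Phi$
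differs from it by at most $K\epsilon'$. So the subannulus is even
mapped into the ball of radius $2K^2\epsilon'=\varrho/2$. By
continuity this holds for all of $A$, and the claim follows.

\medskip
{\bf Step 3: The pieces fix vertices of a tree.}
The free product acts on its Bass--Serre tree with trivial edge
stabilizers. An element fixes a vertex if and only if it is conjugate
into a factor. A nontrivial element fixes at most one vertex.

Cover the complement of the thin annuli by embedded open discs of
radius $\epsilon$, centered at a maximal $\epsilon$-separated subset
of it. Call these discs and the thin annuli with trivial monodromy
the {\it small sets}. An area estimate bounds their number by a
constant $N=N(r,n)$. Each small set is connected and has trivial
monodromy. The image under $\Phi$ of each of its lifts has diameter
at most $1$.

Let $Y$ be a component of the union of the small sets, with a base
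point $y$. For each small set $O\subset Y$ choose a point $y_O\in O$
and a path from $y$ to $y_O$ which consists of at most $N$ arcs, each
inside a small set. The monodromy group of $Y$ is generated by loops
of the form
$$y\to y_O\to y'\to y_{O'}\to y\qquad\text{with }y'\in O\cap O'.$$
The monodromy of such a loop moves the point $\Phi(\www y)$ by at
most $2N+2$. A product of two of them moves it by at most $4N+4$.

The real orthogonal group acts transitively and properly on $D$. So
the elements which move some point by at most $4N+4$ have bounded
spectral radius. {\it Choose $R$ larger than this bound, for all
domains $D$ in the finite list.}

By (ii), each of the generators above and each product of two of them
fixes a vertex. Then any two generators have a common fixed vertex
\cite[I.6.5]{Se80}. As fixed vertices of nontrivial elements are
unique, the whole monodromy group of $Y$ fixes a vertex.

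\medskip
{\bf Step 4: The surface fixes a vertex.}
If all thin annuli have trivial monodromy, then $Y=\Sigma$. Otherwise
cut $\Sigma$ along the boundaries of the thin annuli with nontrivial
monodromy. The pieces are these annuli and certain subsurfaces. Each
subsurface lies in some $Y$ and borders on one of these annuli.

So the monodromy group of every piece is nontrivial and fixes a
vertex. This attaches a unique vertex to each lift of each piece, in
an equivariant way. Adjacent lifts receive the same vertex, because
their groups share a nontrivial element. As $\www\Sigma$ is
connected, all lifts receive the same vertex.

In both cases $\pi_1(\Sigma)$ fixes a vertex. But its image contains
$(\gamma_1\gamma_2)^2$, where $\gamma_1$ and $\gamma_2$ are
nontrivial elements of the two factors. This element fixes no vertex.
We have reached a contradiction. \hfill$\Box$

\section{The matrices $S_w$ and the proof of theorem \ref{t1.4}}
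\label{s7}

\noindent
The choices are made in the following order.

\begin{list}{}{}
\item[(1)] The presentation of $G$ gives $W$, $H$ and $p$.
\item[(2)] Choose $a_1,a_2,a_3$ so that theorem \ref{t3.1} holds with
$N=|I|+2p+2$. This gives $L$, $\Gamma$, $r$ and $q=4p+2r$.
\item[(3)] Choose $k\geq4$ as in theorem \ref{t4.1}, with
$kr\geq2q$. Put $n:=kr$, and let $f$ be the polynomial in theorem
\ref{t3.2}.
\item[(4)] Take $R=R(r,n)$ from theorem \ref{t6.1}.
\item[(5)] Choose $\lambda$ for this $R$ as in lemma \ref{t5.4}.
\end{list}

The number $q$ does not depend on $\lambda$, so the choices are not
circular. None of them depends on a word.

Given a word $w$, write down each of the $q$ roots of recipe
\ref{t5.5} twice. Then append copies of the first root until the
length is $n$. The result is a doubled tuple $\uuuu\varepsilon_w$
whose roots span $L$, with $\Gamma(\uuuu\varepsilon_w)=\Gamma_w$.
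Define
$$S_w:=S(\uuuu\varepsilon_w).$$
This matrix is computable from $w$. It lies in $T(n,\Z)$ by lemma
\ref{t2.2}.

\bigskip
{\bf Proof of theorem \ref{t1.4}:}
(a) Let $w=1$. By theorem \ref{t5.6} (a) and theorem \ref{t4.1}, the
tuple $\uuuu\varepsilon_w$ is equivalent to $\uuuu\delta^k$. So $S_w$
is a Stokes matrix of $f$ by theorem \ref{t3.2} (b). It is of Hodge
type by theorem \ref{t3.2} (a) and lemma \ref{t2.3} (a).

\medskip
(b) Let $w\neq1$. The roots in $\uuuu\varepsilon_w$ span $L$, and by
theorem \ref{t5.6} (c) no two of them are orthogonal. Therefore
$\Gamma_w$ acts irreducibly on $L_\C$. By theorem \ref{t5.6} (b) and
theorem \ref{t6.1}, the matrix $S_w$ is not of Hodge type. This
excludes the functions in lemma \ref{t2.3} (a).

Every matrix equivalent to $S_w$ comes from a tuple of roots whose
reflections lie in $\Gamma_w$. By theorem \ref{t5.6} (c), all its
entries above the diagonal have absolute value at least $2$. This
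excludes the functions in lemma \ref{t2.3} (b).

\medskip
(c) Apply lemma \ref{t4.2}, and apply part (a) to the empty word.
\hfill$\Box$

\section{Some remarks and open questions}\label{s8}

\subsection{Spectral numbers}\label{s8.1}
Theorem \ref{t1.4} does not address the conjectures in \cite{BH17}
directly. It limits what any recipe of that kind can detect. A recipe
which is constant on Seifert form strata gives the same spectral
pairs to all matrices $S_w$. Some of these matrices come from a
polynomial, the others come from no variation of Hodge structure, and
no algorithm separates the two kinds.

It also follows that the number of Hurwitz moves between two Stokes
matrices of $f$ is not bounded by any computable function of their
entries.

\subsection{Function germs}\label{s8.2}
We have not proved that the Stokes matrices of some isolated
hypersurface singularity form a nonrecursive set. Section \ref{s4}
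needs that all eigenvalues of $S^{-1}S^t$ are $-1$. For a germ the
trace of $S^{-1}S^t$ is $1$, by A'Campo's theorem on the Lefschetz
number \cite{AC73}. So a new construction would be needed.

\subsection{The $tt^*$ equations}\label{s8.3}
Cecotti and Vafa single out the physical matrices by asking for a
solution of the $tt^*$ equations which is regular at all scales.
Sabbah \cite{Sa08} constructs such solutions from variations of Hodge
structure by the Fourier--Laplace transformation. The converse
implication would add this regularity to the list in corollary
\ref{t1.5}. We have not proved the converse here.

\subsection{The size of $n$}\label{s8.4}
The proof works for infinitely many $n$, but it gives no explicit
one, because step 3 in the proof of theorem \ref{t4.1} is not
effective as it stands. We do not know the smallest $n$ for which
problem \ref{t1.1} is undecidable.

\end{document}
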